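\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Reelle}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\Sch}{\mathscr S}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fs}{\mathfrak s}

\begin{document}

\title[Regularizing effects for non-quadratic evolution equations]{Smoothing effects, gains of integrability and resolvent estimates for non-quadratic evolution equations}
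\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the non-selfadjoint operators $b^w+ia^w$ with $b\geq0$, for a class of symbols containing all those whose derivatives of order at least two are bounded. We prove that their regularizing effects are controlled, from above and from below, by the integral of $b$ along the Hamiltonian flow of $a$. No homogeneity, analyticity or finite type assumption is needed. We obtain necessary and sufficient conditions for local smoothing, for subelliptic estimates and for compactness, as well as two-sided bounds on the gain of integrability. We also determine the norm of the resolvent up to a multiplicative constant. This extends the theory of the singular space beyond quadratic operators.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
A diffusion acting in a few directions of the phase space can regularize in many more once it is coupled with a transport. This phenomenon is well understood for the equations $\partial_tu+q^wu=0$, where $q$ is a complex quadratic form on $\R^{2n}$ with $\Reelle q\geq0$, see \cite{HP09,Pra11,HPV18,AB23,Whi21,AB21}. The answers are expressed through the \emph{singular space} of Hitrik and Pravda-Starov,
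$$S=\bigcap_{j\geq0}\mathrm{Ker}\big((\Reelle Q)(\Imag F)^j\big)\subset\R^{2n},$$
where $Q$ is the matrix of $q$ and $F$ is its Hamilton map. We denote by $k_0$ the least integer such that the indices $j\leq k_0$ suffice in this intersection. In particular, Alphonse and Bernier \cite{AB21} proved that three properties are equivalent: $S$ meets $\{0\}\times\R^n$ only at the origin; $e^{-q^w}$ maps $L^2$ into $C^\infty$; and $e^{-q^w}$ is bounded from $L^\fp$ to $L^\fq$ whenever $1\leq\fp\leq\fq\leq\infty$.

Their proof rests on exact formulas, which disappear as soon as the symbol is perturbed. For non-quadratic symbols, the literature mostly provides sufficient conditions. They concern specific models, such as the Kramers--Fokker--Planck operator \cite{HN04,HSS05,ABL26}, or they require a finite type assumption \cite{DSZ04,Sjo10,HP10}. The purpose of this paper is to find what replaces the singular space in general, and to prove conditions which are both necessary and sufficient.

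We consider the equation
$$\partial_tu+Pu=0,\qquad P=p^w(x,D_x),\qquad p=b+ia,$$
where $a,b\in C^\infty(\R^{2n})$ are real-valued and $b\geq0$. Setting $\beta=1+b$, we assume throughout that for some $\theta\in[1/2,1)$ and all $X,Y\in\R^{2n}$,
\begin{align}
&|\partial^\alpha b|\leq C_\alpha\beta^\theta\quad(|\alpha|\geq1),\qquad|\partial^\alpha a|\leq C_\alpha\beta^\theta\quad(|\alpha|\geq2),\tag{H1}\label{H1}\\
&|\nabla a(X)-\nabla a(Y)|\leq C_0\,\beta(X)^\theta|X-Y|.\tag{H2}\label{H2}
\end{align}
These assumptions cover the following cases.
\begin{itemize}
\item[$\cdot$] Every symbol with $\Reelle p\geq0$ whose derivatives of order at least two are bounded. Indeed, a nonnegative function with a bounded Hessian satisfies $|\nabla b|\leq C\sqrt b$.
\item[$\cdot$] The same symbols $a$, together with the dampings of arbitrary order $b=(1+\sum_j\ell_j^2)^s$, where $s>0$ and the $\ell_j$ are real with bounded derivatives of order at least one. These include magnetic, fractional and higher-order diffusions.
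\item[$\cdot$] The Kramers--Fokker--Planck symbol $|\eta|^2+|v|^2/4+i(v\cdot\xi-\nabla V(x)\cdot\eta)$, when the derivatives of $V$ of order at least two are bounded.
\end{itemize}
We will check in Theorem \ref{thm:packets} that $-P$ generates a strongly continuous semigroup on $L^2(\R^n)$.

Let $\Phi_t$ be the flow of $H_a=\partial_\xi a\cdot\partial_x-\partial_xa\cdot\partial_\xi$, and write $X_t=\Phi_tX$. The object which replaces the singular space is the \emph{accumulated damping}
$$A_t(X)=\int_0^tb(X_s)\dd s.$$
When $p=q$ is quadratic, $\Phi_t=e^{2t\Imag F}$ and $A_t$ is a nonnegative quadratic form with kernel $S$.

\subsection{Main results}
We call \emph{weight} a positive continuous function $m$ on $\R^{2n}$ such that $m(X)\leq Cm(Y)\la X-Y\ra^C$. The associated Sobolev space $H(m)$, with norm $\|\cdot\|_m$, is recalled in Subsection \ref{subsec:not}. For instance, if $m=\la\xi\ra^{\fs}\la x\ra^{-K}$, then $\|u\|_m$ is equivalent to $\|\la x\ra^{-K}u\|_{H^{\fs}}$.

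Our first result characterizes all the time-averaged smoothing effects, local or global.

\begin{theorem}\label{thm:kato}
For every weight $m$, the following assertions are equivalent.
\begin{enumerate}
\item[$(i)$] There exists $C>0$ such that $\displaystyle\int_0^1\|e^{-tP}u\|_m^2\dd t\leq C\|u\|^2_{L^2}$ for all $u\in L^2(\R^n)$.
\item[$(ii)$] There exists $C>0$ such that $\displaystyle\int_0^tm(X_s)^2\dd s\leq C(1+A_t(X))$ for all $X\in\R^{2n}$, $0\leq t\leq1$.
\end{enumerate}
\end{theorem}

This criterion contains both the parabolic smoothing effect and the dispersive one of Kato. For quadratic operators, it gives the optimal local gain of derivatives. Let $\Pi(x,\xi)=x$, and set
$$S^{(k)}=\bigcap_{2j\leq k}\mathrm{Ker}\big(\Pi(\Imag F)^j\big)\cap\bigcap_{2j+1\leq k}\mathrm{Ker}\big((\Reelle Q)(\Imag F)^j\big),\qquad k_1=\inf\big\{k\geq1: S^{(k)}=\{0\}\big\}.$$

\begin{corollary}\label{cor:quad}
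Let $q$ be a quadratic form with $\Reelle q\geq0$, and let $\fs>0$, $K\geq1$. The estimate
$$\int_0^1\|\la x\ra^{-K}e^{-tq^w}u\|_{H^\fs}^2\dd t\leq C\|u\|_{L^2}^2$$
holds if and only if $k_1<\infty$ and $\fs\leq1/k_1$.
\end{corollary}

The heat, Schr\"odinger and Kolmogorov equations correspond to $k_1=1,2$ and $3$ respectively.

We turn to the effects at a fixed time. The gain of integrability is measured by the volume of the weakly damped trajectories which end in, or start from, a unit ball of the physical space:
$$\Omega_t^+(R)=\sup_{y\in\R^n}\big|\{|\Pi X_t-y|\leq1,\ A_t(X)\leq R\}\big|,\qquad\Omega_t^-(R)=\sup_{y\in\R^n}\big|\{|\Pi X-y|\leq1,\ A_t(X)\leq R\}\big|.$$

\begin{theorem}\label{thm:fixed}
There exists $c_0>0$ such that for all $0<t\leq c_0$, all $N\geq0$ and every weight $m$,
\begin{gather}
c\sup_{A_t(X)\leq c_0}m(X_t)\leq\|e^{-tP}\|_{L^2\to H(m)}\leq C_N\sup_{X}\frac{m(X_t)}{\la A_t(X)\ra^{N}},\label{eq:fixedm}\\
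c\,\Omega_t^+(c_0)\leq\|e^{-tP}\|^2_{L^2\to L^\infty}\leq C_N\sup_{R\geq1}\frac{\Omega_t^+(R)}{R^N}.\label{eq:fixedinfty}
\end{gather}
The bounds \eqref{eq:fixedinfty} also hold for $\|e^{-tP}\|^2_{L^1\to L^2}$, with $\Omega_t^-$ in place of $\Omega_t^+$. Moreover,
\begin{equation}\label{eq:fixedpq}
\|e^{-tP}\|_{L^\fp\to L^\fq}\leq C_N\sup_{R\geq1}\frac{\Omega_t^+(R)+\Omega_t^-(R)}{R^N},\qquad1\leq\fp\leq\fq\leq\infty.
\end{equation}
All the upper bounds are valid for $0<t\leq1$.
\end{theorem}

These bounds become exact characterizations when one keeps track of the size of the damping, or when the symbol is homogeneous.

\begin{corollary}\label{cor:visc}
Assume that the derivatives of $a$ of order at least two are bounded, and set $P_\varepsilon=\varepsilon b^w+ia^w$. There exists $c_0>0$ such that the following holds for $0<t\leq c_0$ and $\gamma\geq0$, the bounds being understood for $0<\varepsilon\leq1$ and $R\geq1$:
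\begin{align*}
\|e^{-tP_\varepsilon}\|_{L^2\to H(m)}=O(\varepsilon^{-\gamma})&\iff m(X_t)=O(\la A_t(X)\ra^\gamma),\\
\|e^{-tP_\varepsilon}\|^2_{L^2\to L^\infty}=O(\varepsilon^{-\gamma})&\iff\Omega_t^+(R)=O(R^\gamma).
\end{align*}
All the norms $\|e^{-tP_\varepsilon}\|_{L^\fp\to L^\fq}$, $\fp\leq\fq$, are polynomially bounded in $1/\varepsilon$ if and only if both $\Omega_t^+$ and $\Omega_t^-$ are polynomially bounded in $R$.
\end{corollary}

\begin{corollary}\label{cor:hom}
Assume that $p$ coincides for $|X|\geq1$ with a function $b_2+ia_2$ which is positively homogeneous of degree $2$. Let $S_t\subset\R^{2n}\setminus\{0\}$ be the set of the final points of the trajectories of $H_{a_2}$ of duration $t$ along which $b_2$ vanishes. Then
$$\forall t>0,\ \ S_t\cap(\{0\}\times\R^n)=\emptyset\quad\iff\quad\forall t>0,\ \ e^{-tP}\text{ maps }L^2(\R^n)\text{ into }C^\infty(\R^n).$$
\end{corollary}

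\begin{remark}
For a quadratic form, $S_t=S\setminus\{0\}$. If moreover $S$ lies in the graph of a matrix $G$, then $A_t\geq c_t|\xi-Gx|^2$ at both ends of the trajectory, so $\Omega^\pm_t(R)=O(R^{n/2})$. We thus recover the equivalences of \cite{AB21}, with the properties required for all $t>0$. In general the two effects decouple. If $a=0$ and $b_2$ vanishes exactly on $\{|\xi|\leq|x|\}$, the semigroup maps $L^2$ into $C^\infty$, but $\Omega_t^+(c_0)=\infty$.
\end{remark}

The remaining results involve the \emph{absorption time} $\tau$ and the \emph{effective damping} $\Lambda$, defined by
$$\tau(X)=\max\{t\in(0,1]: A_t(X)\leq1\},\qquad\Lambda(X)=\frac1{\tau(X)}.$$
They say that $P$ obeys the estimates of a normal operator with symbol $\Lambda+ia$.

\begin{theorem}\label{thm:sub}
Let $m\geq1$ be a weight which is temperate along the flow, in the sense that
\begin{equation}\label{eq:temp}
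m(X_s)\leq Cm(X)\la s\,m(X)\ra^C,\qquad X\in\R^{2n},\ |s|\leq1.
\end{equation}
The following assertions are equivalent.
\begin{enumerate}
\item[$(i)$] $m\leq C\Lambda$ on $\R^{2n}$.
\item[$(ii)$] For some (equivalently, for every) $k>0$, $\|e^{-tP}\|_{L^2\to H(m^k)}\leq C_kt^{-k}$ for all $0<t\leq1$.
\item[$(iii)$] $\|u\|_m\leq C(\|(P-i\lambda)u\|_{L^2}+\|u\|_{L^2})$ for all $u\in\Sch(\R^n)$ and $\lambda\in\R$.
\end{enumerate}
\end{theorem}

Condition \eqref{eq:temp} always holds for $m=\la X\ra^\gamma$. It also allows anisotropic weights, such as $1+\eta^2+|\xi|^{2/3}$ for the Kolmogorov symbol $\eta^2+iv\xi$.

Our main quantitative result gives the norm of the resolvent, with no additional assumption.

\begin{theorem}\label{thm:res}
There exist $\kappa,C\geq1$ such that for all $\mu\geq\kappa$ and $\lambda\in\R$,
\begin{equation}\label{eq:res}
\frac{\mu+d(\lambda)}C\leq\big\|(P+\mu-i\lambda)^{-1}\big\|^{-1}\leq C(\mu+d(\lambda)),\quad\text{where}\quad d(\lambda)=\inf_{X}\big(\Lambda(X)+|a(X)-\lambda|\big).
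\end{equation}
Moreover, $P$ has a compact resolvent if and only if $\Lambda+|a|\to\infty$ at infinity, and $e^{-tP}$ is compact for all $t>0$ if and only if $\Lambda\to\infty$ at infinity.
\end{theorem}

Since the constants depend only on those in \eqref{H1} and \eqref{H2}, this theorem has a semiclassical form.

\begin{corollary}\label{cor:semi}
Assume that the derivatives of $p$ of order at least two are bounded. For $0<h\leq1$, set $P_h=p^w(x,hD_x)$ and
$$\tau_h(X)=\max\{t\in(0,1]:A_t(X)\leq h\},\qquad d_h(\lambda)=\inf_X\Big(\frac h{\tau_h(X)}+|a(X)-\lambda|\Big).$$
There exists $C\geq1$ such that whenever $d_h(\lambda)\geq Ch$, the point $i\lambda$ is not in the spectrum of $P_h$ and
\begin{equation}\label{eq:semi}
\frac1{C\,d_h(\lambda)}\leq\|(P_h-i\lambda)^{-1}\|\leq\frac C{d_h(\lambda)}.
\end{equation}
In particular, assume that $p$ vanishes only at $0$, that $\liminf_{|X|\to\infty}|p|>0$, and that $p=q+O(|X|^3)$ for a quadratic form $q$ with $S=\{0\}$. Then, for some $C\geq1$,
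\begin{equation}\label{eq:double}
\|(P_h-i\lambda)^{-1}\|\leq C\,h^{-\frac{2k_0}{2k_0+1}}|\lambda|^{-\frac1{2k_0+1}},\qquad Ch\leq|\lambda|\leq1/C.
\end{equation}
\end{corollary}

\begin{remark}
At points of finite type $k$, $\tau_h\lesssim h^{1/(k+1)}$, and \eqref{eq:semi} gives the bound $h^{-k/(k+1)}$ of Dencker, Sj\"ostrand and Zworski \cite{DSZ04}. But \eqref{eq:semi} is two-sided, and it applies as well when $b$ is flat or when $H_a$ vanishes. Estimates of the form \eqref{eq:double} are known for quadratic operators \cite{Pra11,OPP12} and, with $k_0=1$, for operators of Kramers--Fokker--Planck type \cite{HSS05}. The region $|\lambda|=O(h)$ is studied in \cite{HP10}. We are not aware of an earlier proof of \eqref{eq:double} for general symbols and arbitrary $k_0$.
\end{remark}

\subsection{Heuristic}
Let $f(t,X)$ be the modulus of the coefficient of $e^{-tP}u$ on the coherent state centered at $X$. A Taylor expansion of $p$ at $X$ leads to the scalar kinetic inequality
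$$|(\partial_t+H_a+b)f|\leq C_N\,\beta^\theta\,\la\cdot\ra^{-N}\ast f.$$
The left-hand side transports and damps the mass, while the right-hand side lets it jump. The rate of the jumps is unbounded, but it is small compared with the damping wherever it is large. Hence a maximum principle holds, and a supersolution combining $A_t$ with the distance to the trajectory gives the upper bounds. Conversely, a wave packet follows its trajectory almost unchanged as long as $t+A_t$ is small. We get the reciprocals by superposing such packets, either above one point of $\R^n$ or along one trajectory.

\subsection{Further discussions}
The reduction to a transport equation by a phase space transform comes from Tataru \cite{Tat04}. Kernel bounds for complex symbols were proved in this way by Koch and Tataru \cite{KT05} for principally normal operators, by Marzuola, Metcalfe and Tataru \cite{MMT08} for dampings which are integrable along the flow, and by Nicola \cite{Nic14} for parabolic equations. The quadratic case is treated in \cite{Tra24}. The estimate \eqref{eq:up} below belongs to this family. Its specific feature is the decay in $A_t$, for a damping which may vary freely along the trajectories. The idea of averaging $b$ along the flow goes back at least to Rauch and Taylor \cite{RT74}, and is central in \cite{HP09,Sjo10,AB23}. The relation between dispersive smoothing and the time spent by trajectories in a region is due to Doi \cite{Doi96}. Building quasimodes by integrating a wave packet in time is also classical.

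Two limitations should be mentioned. First, for a single non-homogeneous operator at a fixed time, the two sides in Theorem \ref{thm:fixed} need not match. An example is $p=\log\la\xi\ra$, for which boundedness from $L^2$ to $L^\infty$ depends on $t$. We do not characterize this borderline regime. Second, \eqref{H1} excludes general sums of squares of vector fields, for which brackets between the diffusion fields also produce regularity.

\subsection{Notations}\label{subsec:not}
\begin{enumerate}
\item[\textbf{1.}] We write $\la X\ra=(1+|X|^2)^{1/2}$, and $\sigma(X,Y)=\xi\cdot y-x\cdot\eta$ for $X=(x,\xi)$, $Y=(y,\eta)$. The Lebesgue measure of $\R^{2n}$ is divided by $(2\pi)^n$. It is preserved by $\Phi_t$. Unlabeled norms are $L^2$ norms, and norms from $L^\fp$ to $L^\fq$ are suprema over $\Sch(\R^n)$.
\item[\textbf{2.}] Let $W_X=\exp(i\sigma(X,\cdot)^w)$ and $\phi_X=W_X\phi_0$, where $\phi_0(y)=\pi^{-n/4}e^{-|y|^2/2}$. We recall from \cite{Fol89} that
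$$W_XW_Y=e^{\frac i2\sigma(X,Y)}W_{X+Y},\qquad W_X^{-1}p^wW_X=p(X+\cdot)^w,\qquad\la\phi_X,\phi_Y\ra=e^{\frac i2\sigma(X,Y)-\frac14|X-Y|^2}.$$
The map $Tu(X)=\la u,\phi_X\ra$ is an isometry from $L^2(\R^n)$ into $L^2(\R^{2n})$, and $u=\int Tu(X)\phi_X\dd X$. We set $\|u\|_m=\|m\,Tu\|$, see \cite[Chapter 11]{Gro01}.
\item[\textbf{3.}] Unless otherwise stated, the constants in Sections \ref{sec:kin} to \ref{sec:rec} are \emph{structural}. They depend only on $n$, $\theta$, the constants in \eqref{H1} and \eqref{H2}, those attached to the weight, and the indicated indices. The constant $c_0$ does not depend on the weight.
\end{enumerate}

\section{A kinetic equation on the phase space}\label{sec:kin}

In this section, we describe the evolution of a wave packet. We introduce the real function $\omega(X)=a(X)-\frac12\sigma(X,H_a(X))$ and the classically transported state
$$\psi_t^X=\exp\Big(-i\int_0^t\omega(X_s)\dd s\Big)\phi_{X_t}.$$

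\begin{theorem}\label{thm:packets}
The operator $P$, with domain $D(P)=\{u\in L^2:Pu\in L^2\}$, is the closure of its restriction to $\Sch(\R^n)$. There exists $\kappa\geq1$ such that $P+\kappa/2$ is maximal accretive. Moreover, for all $N\geq0$, $0\leq t\leq1$ and $X,Y\in\R^{2n}$,
\begin{align}
|\la e^{-tP}\phi_X,\phi_Y\ra|&\leq C_N\la A_t(X)\ra^{-N}\la Y-X_t\ra^{-N},\label{eq:up}\\
|\la e^{-tP}\phi_X-\psi^X_t,\phi_Y\ra|&\leq C_N\,(t+A_t(X))\,\la Y-X_t\ra^{-N}.\label{eq:approx}
\end{align}
\end{theorem}

We begin with the classical dynamics. Set $M=1/(1-\theta)\geq2$. By \eqref{H1}, the function $\beta^{1/M}$ is Lipschitz, so
\begin{equation}\label{eq:beta}
\beta(Y)\leq C(\beta(X)+|X-Y|^M).
\end{equation}
By \eqref{H2} at $X=0$, the field $H_a$ grows at most linearly. Hence the flow is complete, and $\la X_s\ra/\la X\ra$ is bounded above and below for $|s|\leq1$. These last bounds are not structural, and are only used qualitatively. Note also that $\bar p$ satisfies the same assumptions as $p$, with the reversed flow.

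\begin{lemma}\label{lem:stab}
If $0\leq t\leq1$ and $A_t(X)\leq1$, then for all $Y\in\R^{2n}$ and $0\leq s\leq t$,
$$|Y_s-X_s|\leq C|Y-X|\qquad\text{and}\qquad A_t(Y)\leq C\big(A_t(X)+t\la X-Y\ra^M\big).$$
\end{lemma}

\begin{proof}
Since $\int_0^t\beta(X_s)^\theta\dd s\leq2$, the first bound follows from \eqref{H2} and Gr\"onwall's lemma. The second one then follows from \eqref{eq:beta}.
\end{proof}

We write $\mathcal M_Nf=\la\cdot\ra^{-N}\ast|f|$. By \eqref{eq:beta} and Young's inequality, for $N\geq M+2n+1$,
\begin{equation}\label{eq:young}
\|\beta^s\mathcal M_Nf\|\leq C\|\beta^sf\|,\qquad0\leq s\leq1.
\end{equation}

\begin{lemma}\label{lem:kin}
For all $u\in L^2(\R^n)$ and $N\geq0$, we have on $\R^{2n}$
\begin{align}
|TPu-(H_a+b+i\omega)Tu|&\leq C_N\,\beta^\theta\mathcal M_NTu,\label{eq:kin}\\
|TPu-p\,Tu|&\leq C_N(|\nabla a|+\beta^\theta)\mathcal M_NTu.\label{eq:ell}
\end{align}
Moreover, for all $u\in\Sch(\R^n)$,
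\begin{equation}\label{eq:garding}
\int\beta|Tu|^2\leq2\Reelle\la Pu,u\ra+C\|u\|^2.
\end{equation}
\end{lemma}

\begin{proof}
Set $\varrho_X(Z)=p(X+Z)-p(X)-i\nabla a(X)\cdot Z$ and $r_X=W_X\varrho_X^w\phi_0$, so that
\begin{equation}\label{eq:taylor}
P\phi_X=p(X)\phi_X+iW_X(\nabla a(X)\cdot Z)^w\phi_0+r_X.
\end{equation}
By \eqref{H1} and \eqref{eq:beta}, $|\partial^\alpha\varrho_X(Z)|\leq C_\alpha\beta(X)^\theta\la Z\ra^{M+2}$ for all $\alpha$. Such symbols act continuously on $\Sch(\R^n)$, with bounds depending only on their seminorms \cite[Theorem 4.16]{Zwo12}. Thus the functions $\beta(X)^{-\theta}\varrho_X^w\phi_0$ form a bounded subset of $\Sch(\R^n)$, and
\begin{equation}\label{eq:rX}
|Tr_X(Y)|\leq C_N\beta(X)^\theta\la X-Y\ra^{-N}.
\end{equation}
Next, we differentiate $W_{X+Z}=e^{-\frac i2\sigma(X,Z)}W_XW_Z$ at $Z=0$ in the direction $H_a(X)$. Since $\sigma(H_a,Z)=-\nabla a\cdot Z$, we get
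$$H_a\phi_X=-iW_X(\nabla a(X)\cdot Z)^w\phi_0-\tfrac i2\sigma(X,H_a(X))\phi_X,$$
where $H_a$ acts on the parameter $X$. Adding \eqref{eq:taylor}, we obtain
\begin{equation}\label{eq:packet}
(H_a+P)\phi_X=(b+i\omega)(X)\phi_X+r_X.
\end{equation}
Now, $TPu(X)=\la u,\bar p^w\phi_X\ra$, and $|\la u,v\ra|\leq\int|Tu||Tv|$ for all $v\in L^2$. Therefore \eqref{eq:packet}, \eqref{eq:taylor} and \eqref{eq:rX}, written for $\bar p$, give \eqref{eq:kin} and \eqref{eq:ell}. Finally, $H_a$ is divergence free, so \eqref{eq:kin} and \eqref{eq:young} yield
$$\Reelle\la Pu,u\ra\geq\int(b-C\beta^\theta)|Tu|^2.$$
This implies \eqref{eq:garding} because $\theta<1$.
\end{proof}

The key point is the following maximum principle.

\begin{lemma}\label{lem:max}
Let $K\geq1$ and let $w>0$ be a $C^1$ function on $[0,\infty)\times\R^{2n}$ such that
$$w(t,Y)\leq Kw(t,Z)\la Y-Z\ra^K\qquad\text{and}\qquad(\partial_t+H_a)w\leq(b/2+K)w.$$
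There exists $\varkappa$, depending only on $K$ and on structural constants, such that every distributional solution $u\in C([0,\infty);L^2)$ of $\partial_tu+Pu=0$ satisfies
$$\|w(t)Tu(t)\|_{L^\infty}\leq2e^{\varkappa t}\|w(0)Tu(0)\|_{L^\infty}.$$
\end{lemma}

\begin{proof}
For $\delta>0$, the function $w/(1+\delta w)$ satisfies the same assumptions. Letting $\delta\to0$ at the end, we may thus assume that $w$ is bounded. Then, for a given $t_*>0$, the quantity
$$\Sigma=\sup_{0\leq s\leq t_*}e^{-\varkappa s}\|w(s)Tu(s)\|_{L^\infty}$$
is finite. The function $Tu$ is $C^1$ in $(t,Y)$. By \eqref{eq:kin} with $N=K+2n+1$, it satisfies
$$w\,|(\partial_t+H_a+b+i\omega)Tu|\leq C_K\beta^\theta e^{\varkappa t}\Sigma,\qquad0\leq t\leq t_*.$$
We choose $\varkappa$ so that $g:=b/2+\varkappa-K\geq2C_K\beta^\theta$. We integrate along a trajectory $(Y_s)$, using that $w(t,Y_t)\leq w(s,Y_s)\exp\int_s^t(b(Y_r)/2+K)\dd r$. This gives
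$$e^{-\varkappa t}|wTu|(t,Y_t)\leq\|w(0)Tu(0)\|_{L^\infty}+\frac\Sigma2\int_0^tg(Y_s)e^{-\int_s^tg(Y_r)\dd r}\dd s.$$
The last integral is at most $1$. Hence $\Sigma\leq\|w(0)Tu(0)\|_{L^\infty}+\Sigma/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:packets}]
\emph{$\triangleright$ Step 1: The semigroup.} By \eqref{eq:garding}, $P+\kappa/2$ is accretive on $\Sch(\R^n)$ for $\kappa$ large enough. If $v\in L^2$ is orthogonal to $(P+\mu)\Sch(\R^n)$, then $e^{\mu t}v$ solves $\partial_tu+\bar p^wu=0$. When $\mu$ is large, Lemma \ref{lem:max} with $w=1$ forces $v=0$. So the closure of $P+\kappa/2$ is maximal accretive, and the same holds for $\bar p^w+\kappa/2$. The adjoint of the latter is $P+\kappa/2$ with the domain $D(P)$. It is accretive and extends the former, so they coincide.

\medskip\noindent\emph{$\triangleright$ Step 2: The upper bound.} Fix $X$ and $N\geq1$, and consider for $0\leq\eta\leq1$
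$$w_\eta(t,Y)=\big(1+|Y-X_t|^M+\eta A_t(X)\big)^N.$$
The first assumption of Lemma \ref{lem:max} holds uniformly in $X$ and $\eta$. By \eqref{H2} and \eqref{eq:beta}, both used at the point $Y$,
$$(\partial_t+H_a)\log w_\eta\leq N\,\frac{C\beta(Y)^\theta|Y-X_t|^M+\eta\,b(X_t)}{1+|Y-X_t|^M}\leq CN\big(\beta(Y)^\theta+\eta\beta(Y)\big).$$
If $\eta\leq1/(4CN)$, this is at most $b(Y)/2+K_N$. Since $w_\eta(0)T\phi_X$ is bounded uniformly in $X$, Lemma \ref{lem:max} with $\eta>0$ gives \eqref{eq:up}.

\medskip\noindent\emph{$\triangleright$ Step 3: The approximation.} By \eqref{eq:packet} and \eqref{eq:rX}, the function $g_s=(\partial_s+P)\psi_s^X$ satisfies $|Tg_s(Y)|\leq C_N\beta(X_s)\la Y-X_s\ra^{-N}$ for all $N$. Lemma \ref{lem:max}, applied with $w_0$ from the initial time $s$, gives
$$|Te^{-(t-s)P}g_s(Y)|\leq C_N\beta(X_s)\la Y-X_t\ra^{-N}.$$
Duhamel's formula $\psi_t^X-e^{-tP}\phi_X=\int_0^te^{-(t-s)P}g_s\dd s$ then yields \eqref{eq:approx}.
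\end{proof}

\section{Smoothing effects and gains of integrability}\label{sec:smooth}

This section contains the upper bounds in Theorems \ref{thm:kato}, \ref{thm:fixed} and \ref{thm:sub}. Throughout, $0<t\leq1$. The inversion formula and \eqref{eq:up} give
\begin{equation}\label{eq:kernel}
|Te^{-tP}u(Y)|\leq C_N\int\la Y-X_t\ra^{-N}\la A_t(X)\ra^{-N}|Tu(X)|\dd X.
\end{equation}
We apply the Cauchy--Schwarz inequality, use that $\Phi_t$ preserves the measure, and integrate against $m(Y)^2\dd Y$. We obtain, for all $N\geq0$,
\begin{equation}\label{eq:master}
\|e^{-tP}u\|_m^2\leq C_N\int m(X_t)^2\la A_t(X)\ra^{-2N}|Tu(X)|^2\dd X.
\end{equation}
This proves the upper bound in \eqref{eq:fixedm}. Taking $m=\la X\ra^k$, it also shows that $e^{-tP}$ preserves $\Sch(\R^n)$.

\begin{proof}[Proof of $(ii)\Rightarrow(i)$ in Theorem \ref{thm:kato}]
For each $X$, the set $\{t\in[0,1]:A_t(X)\leq2^j\}$ is an interval containing $0$. So $(ii)$ gives
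$$\int_0^1m(X_t)^2\la A_t(X)\ra^{-2}\dd t\leq C\sum_{j\geq0}4^{-j}(1+2^j).$$
It remains to integrate \eqref{eq:master} in time.
\end{proof}

\begin{proof}[Proof of the upper bounds \eqref{eq:fixedinfty} and \eqref{eq:fixedpq}]
Set $V^\pm=\sup_{R\geq1}R^{-N}\Omega_t^\pm(R)$. Covering $\R^n$ by unit balls and splitting the values of $A_t$ dyadically, we get
$$\sup_y\int\frac{\la A_t(X)\ra^{-N-1}}{\la y-\Pi X_t\ra^{n+1}}\dd X\leq C_NV^+,\qquad\sup_z\int\frac{\la A_t(X)\ra^{-N-1}}{\la z-\Pi X\ra^{n+1}}\dd X\leq C_NV^-.$$
Since $|\phi_Y(y)|=\phi_0(y-\Pi Y)$, the inversion formula and \eqref{eq:kernel} give
$$|e^{-tP}u(y)|\leq C_N\int\la y-\Pi X_t\ra^{-n-1}\la A_t(X)\ra^{-N-1}|Tu(X)|\dd X.$$
The upper bound in \eqref{eq:fixedinfty} follows by the Cauchy--Schwarz inequality. The bound from $L^1$ to $L^2$ follows by duality, because replacing $p$ with $\bar p$ exchanges $\Omega_t^+$ and $\Omega_t^-$.

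Next, $|Tu(X)|\leq C\int\la z-\Pi X\ra^{-n-1}|u(z)|\dd z$. Hence $|e^{-tP}u(y)|\leq\int\mathcal K(y,z)|u(z)|\dd z$ for a kernel $\mathcal K\geq0$ such that
$$\sup_{y,z}\mathcal K+\sup_y\int\mathcal K\dd z\leq C_NV^+,\qquad\sup_z\int\mathcal K\dd y\leq C_NV^-.$$
The associated operator is bounded from $L^1$ to $L^\infty$, on $L^\infty$ and on $L^1$. Interpolation gives \eqref{eq:fixedpq}.
\end{proof}

\begin{proof}[Proof of $(i)\Rightarrow(ii)$ and $(i)\Rightarrow(iii)$ in Theorem \ref{thm:sub}]
Here the constants also depend on the one in $(i)$. Cut $[0,t]$ into $J=\lfloor A_t(X)\rfloor+1$ intervals of equal length. On one of them, starting at some time $s$, the integral of $b$ is at most $1$. Thus $\tau(X_s)\geq t/J$, and $t\,m(X_s)\leq CJ$ by $(i)$. It follows from \eqref{eq:temp} that
\begin{equation}\label{eq:claim}
\la t\,m(X_r)\ra\leq C\la A_t(X)\ra^C,\qquad0\leq r\leq t.
\end{equation}
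Together with \eqref{eq:master} for the weight $m^k$, this proves $(ii)$ for every $k>0$.

For $(iii)$, we start from the identity
$$u=\int_0^1e^{i\lambda t}e^{-tP}\big((1-t)(P-i\lambda)u+u\big)\dd t.$$
By \eqref{eq:kernel}, it is enough to show that for $N$ large, the kernel
$$\int_0^1k_t(X,Y)\dd t,\qquad k_t(X,Y)=m(Y)\la Y-X_t\ra^{-N}\la A_t(X)\ra^{-N},$$
defines a bounded operator on $L^2(\R^{2n})$. By \eqref{eq:temp} and \eqref{eq:claim}, we have
$$m(Y)\leq Cm(X)\la A_t(X)\ra^C\la Y-X_t\ra^C,\qquad\la t\,m(X)\ra+\la t\,m(Y)\ra\leq C\la A_t(X)\ra^C\la Y-X_t\ra^C.$$
Therefore, for $N$ large enough,
$$k_t(X,Y)\leq C\la Y-X_t\ra^{-2n-1}\min\Big(\frac{m(X)}{\la t\,m(X)\ra^2},\frac{m(Y)}{\la t\,m(Y)\ra^2}\Big).$$
The first term of the minimum bounds $\iint k_t\dd Y\dd t$, and the second one bounds $\iint k_t\dd X\dd t$. We conclude with Schur's test.
\end{proof}

\section{Resolvent estimates}\label{sec:res}

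We now prove the sufficiency part of Theorem \ref{thm:res}. For $0<t\leq1$ and $\lambda\in\R$, set
$$\mathcal Z_{t,\lambda}=\{X:A_t(X)\leq1,\ |a(X)-\lambda|\leq1/t\}=\{X:\max(\Lambda(X),|a(X)-\lambda|)\leq1/t\}.$$

\begin{proposition}\label{prop:res}
There exist $t_1,L,C>0$ such that for all $0<t\leq t_1$, $\lambda\in\R$ and $u\in D(P)$,
$$\|u\|\leq Ct\,\|(P-i\lambda)u\|+2\|Tu\|_{L^2(\mathcal N)},\qquad\mathcal N=\{X:\dist(X,\mathcal Z_{t,\lambda})\leq2L\}.$$
\end{proposition}

\begin{proof}
By density, we may assume that $u\in\Sch(\R^n)$. Set $f=|Tu|$, $g=|T(P-i\lambda)u|$ and $\tilde f=\mathcal M_Nf$, with $N=M+2n+1$. The time $t_1\leq1$ is decreased finitely many times below.

\medskip\noindent\emph{$\triangleright$ Step 1: The elliptic region.} Let $\mathcal E=\{|p-i\lambda|\geq\max(1/t,L|\nabla a|)\}$. On this set $\beta\leq2|p-i\lambda|$, so \eqref{eq:ell} gives
$$f\leq tg+C(L^{-1}+t^{1-\theta})\tilde f.$$
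We fix $L$ large and take $t_1$ small. By \eqref{eq:young}, $\|f\|_{L^2(\mathcal E)}\leq t\|g\|+\frac14\|f\|$.

\medskip\noindent\emph{$\triangleright$ Step 2: The other points are damped.} Let $X\notin\mathcal E\cup\mathcal N$. We claim that there exists $X'$ with $|X'-X|\leq2L$ and $|a(X')-\lambda|\leq1/t$. If $|p(X)-i\lambda|<1/t$, we take $X'=X$. Otherwise, with $\nu=|\nabla a(X)|$, we have
$$1/t\leq|p(X)-i\lambda|<L\nu,\qquad\text{and hence}\qquad\beta(X)\leq2L\nu,\quad\nu\geq1/(Lt).$$
By \eqref{H2}, on the ball of center $X$ and radius $2L$,
$$|\nabla a-\nabla a(X)|\leq2C_0L(2L\nu)^\theta\leq\nu/2,$$
provided that $t_1$ is small. On the diameter parallel to $\nabla a(X)$, the function $a$ therefore takes all the values within $L\nu$ of $a(X)$. In particular it takes the value $\lambda$, which proves the claim.

Since $X\notin\mathcal N$, we have $X'\notin\mathcal Z_{t,\lambda}$, that is, $A_t(X')>1$. If $t_1$ is small, Lemma \ref{lem:stab} then implies that $A_t(X)\geq\delta$ for a structural $\delta\in(0,1)$.

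\medskip\noindent\emph{$\triangleright$ Step 3: The damped region.} Let $\mathcal D=\{A_t\geq\delta\}$ and $X\in\mathcal D$. Choose $t'\leq t$ such that $A_{t'}(X)=\delta$. Integrating \eqref{eq:kin} along the trajectory, we get for $0\leq s\leq t'$
$$f(X)\leq e^{\delta}\Big(f(X_s)+\int_0^{t'}(g+C\beta\tilde f)(X_r)\dd r\Big).$$
We square this inequality and average it against the probability measure $\delta^{-1}b(X_s)\dd s$ on $[0,t']$. Since $\int_0^{t'}\beta(X_r)\dd r\leq2$, the Cauchy--Schwarz inequality gives
$$f(X)^2\leq C\int_0^t\big(\beta f^2+\beta\tilde f^2+tg^2\big)(X_s)\dd s.$$
We integrate over $\mathcal D$, and use \eqref{eq:young}, \eqref{eq:garding} and $\Reelle\la Pu,u\ra\leq\|f\|\|g\|$. We obtain
$$\|f\|_{L^2(\mathcal D)}^2\leq Ct\big(\|f\|\|g\|+\|f\|^2\big)+Ct^2\|g\|^2.$$
So $\|f\|_{L^2(\mathcal D)}\leq Ct\|g\|+\frac14\|f\|$ if $t_1$ is small. Since $\R^{2n}=\mathcal E\cup\mathcal D\cup\mathcal N$, the proof is complete.
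\end{proof}

\begin{proof}[Proof of the sufficiency part of Theorem \ref{thm:res}]
Let $\mu\geq\kappa$, $u\in D(P)$ and $v=(P+\mu-i\lambda)u$. By accretivity, $\mu\|u\|\leq2\|v\|$. If $d(\lambda)\leq3/t_1$, this already gives the first inequality in \eqref{eq:res}. Otherwise, we apply Proposition \ref{prop:res} with $t=3/d(\lambda)$. The set $\mathcal Z_{t,\lambda}$ is empty, so
$$d(\lambda)\|u\|\leq C(\|v\|+\mu\|u\|)\leq3C\|v\|.$$

If $u_k\rightharpoonup0$ in $L^2$, then $Tu_k\to0$ in $L^2_{\mathrm{loc}}$ by dominated convergence. Assume that $\Lambda+|a|\to\infty$, so that each $\mathcal Z_{t,0}$ is bounded. Let $u_k=(P+\kappa)^{-1}v_k$, with $\|v_k\|\leq1$ and $v_k\rightharpoonup0$. Proposition \ref{prop:res} gives $\limsup\|u_k\|\leq Ct$ for all $t\leq t_1$. Hence the resolvent is compact.

Finally, assume that $\Lambda\to\infty$, and let $0<t\leq1$. If $A_t(X)\leq J$ for an integer $J\geq1$, then $\Lambda(X_s)\leq J/t$ for some $s\leq t$, so $X$ stays in a bounded set. Thus $A_t\to\infty$ at infinity. By \eqref{eq:master} with $m=1$, the operator $e^{-tP}$ maps weakly null sequences to null sequences.
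\end{proof}

\section{Reciprocals}\label{sec:rec}

We say that $(X,t)$ is \emph{$\delta$-transparent} if $t+A_t(X)\leq\delta$. We will use the following elementary facts.
\begin{enumerate}
\item[(a)] If $t\leq1$ and $A_t(X)\leq1$, cut $[0,t]$ into $J=\lceil2/\delta\rceil$ equal intervals. Then $(X_s,t/J)$ is $\delta$-transparent for the initial time $s$ of one of them.
\item[(b)] If the points $X^j$ are $c$-separated, Schur's test on their Gram matrix gives
$$\Big\|\sum_jz_j\phi_{X^j}\Big\|^2\leq C\sum_j|z_j|^2\qquad\text{and, by duality,}\qquad\sum_j|Tu(X^j)|^2\leq C\|u\|^2.$$
\item[(c)] We have $\|v\|+\|v\|_{L^\infty}\leq C\|Tv\|_{L^1}$. Also, the bound $|Tv|\leq e^{-|\cdot|^2/4}\ast|Tv|$ gives $m(Y)|Tv(Y)|\leq C\|v\|_m$.
\end{enumerate}
By \eqref{eq:approx} and (c), we can fix a structural $c_0\leq1/2$ such that for every $2c_0$-transparent pair $(X,t)$ and all $0\leq s\leq t$,
\begin{equation}\label{eq:close}
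\|e^{-sP}\phi_X-\psi_s^X\|+\|e^{-sP}\phi_X-\psi_s^X\|_{L^\infty}\leq\tfrac12c_1,\qquad c_1=\pi^{-n/4}e^{-1/2}.
\end{equation}
In particular $|\la e^{-sP}\phi_X,\phi_{X_s}\ra|\geq1/2$, and so by (c),
\begin{equation}\label{eq:low}
\|e^{-sP}\phi_X\|_m\geq c\,m(X_s).
\end{equation}

\subsection{Smoothing effects}
The lower bound in \eqref{eq:fixedm} is a direct consequence of \eqref{eq:low}.

\begin{proof}[Proof of $(i)\Rightarrow(ii)$ in Theorem \ref{thm:kato}]
By \eqref{eq:low}, the integral $\int_0^tm(X_s)^2\dd s$ is uniformly bounded over the $c_0$-transparent pairs. Any trajectory of duration $t\leq1$ splits into at most $1+(1+A_t(X))/c_0$ such pieces.
\end{proof}

\begin{proof}[Proof of $(ii)\Rightarrow(i)$ and $(iii)\Rightarrow(i)$ in Theorem \ref{thm:sub}]
Fix $X$. By (a), its trajectory on $[0,\tau(X)]$ contains a $c_0$-transparent piece $(Z,t)$ with $t\geq c\,\tau(X)$. By \eqref{eq:temp}, it suffices to find $s\in[0,t]$ such that $t\,m(Z_s)\leq C$.

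Under $(ii)$, the time $s=t$ works, by \eqref{eq:low} for the weight $m^k$. Assume $(iii)$, which extends to $D(P)$ by density. Fix $\chi\in C_c^\infty((0,1))$ with $0\leq\chi\leq1$ and $\chi=1$ on $[1/4,3/4]$, and set $v(s)=\chi(s/t)e^{-sP}\phi_Z$. We apply $(iii)$ to $\int e^{i\lambda s}v(s)\dd s$, and use Plancherel's theorem in $\lambda$ together with \eqref{eq:low}:
$$c\int_{t/4}^{3t/4}m(Z_s)^2\dd s\leq\int\|v\|_m^2\dd s\leq C\int\big(\|(\partial_s+P)v\|^2+\|v\|^2\big)\dd s\leq\frac Ct.$$
This provides the required $s$.
\end{proof}

\subsection{Gains of integrability}
Let $t\leq c_0$, $y\in\R^n$ and $E=\{X:|\Pi X_t-y|\leq1,\ A_t(X)\leq c_0\}$. We prove the local lower bound
\begin{equation}\label{eq:lowinfty}
\sup_{u\in\Sch(\R^n),\,\|u\|=1}|e^{-tP}u(y)|^2\geq c\,|E|.
\end{equation}
It implies the lower bound in \eqref{eq:fixedinfty} and, by duality, the one for the norm from $L^1$ to $L^2$.

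Let $X^1,\dots,X^J\in E$ be such that the final points $X^j_t$ are $1$-separated. By Lemma \ref{lem:stab}, the points $X^j$ are $c$-separated. Choose complex numbers $z_j$ of modulus $1$ such that
$$z_j\psi_t^{X^j}(y)=\phi_0(y-\Pi X^j_t)\geq c_1,$$
and set $u=\sum_jz_j\phi_{X^j}$. Then $\|u\|^2\leq CJ$ by (b), and $|e^{-tP}u(y)|\geq c_1J/2$ by \eqref{eq:close}. So the supremum in \eqref{eq:lowinfty} is at least $cJ$. If $J$ cannot be taken arbitrarily large, we take it maximal. Then $\Phi_tE$ is covered by $J$ unit balls, and $|E|\leq CJ$. This proves \eqref{eq:lowinfty}, and completes the proof of Theorem \ref{thm:fixed}.

\subsection{Quasimodes}

\begin{proposition}\label{prop:quasi}
Let $0<t\leq1$, $\lambda\in\R$ and $X\in\mathcal Z_{t,\lambda}$. There exists $u\in D(P)$ such that $\|u\|=1$,
$$\|(P-i\lambda)u\|\leq\frac Ct\qquad\text{and}\qquad|Tu(Y)|\leq C\Big\la\min_{0\leq s\leq t}|Y-X_s|\Big\ra^{-1}.$$
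\end{proposition}

\begin{proof}
Let $\delta\in(0,1/8)$ be a small structural constant, chosen below. The symbol $a$ is constant along the trajectory. By (a), we may therefore assume that $(X,t)$ is $\delta$-transparent, while keeping $|a(X)-\lambda|\leq1/t$. Set $\nu=|\nabla a(X)|=|\dot X_0|$. By \eqref{H1}, $|\ddot X_s|\leq C\beta(X_s)|\dot X_s|$. So if $\delta$ is small, then for $0\leq r,s\leq t$,
\begin{equation}\label{eq:straight}
|\dot X_s-\dot X_0|\leq C\delta\nu,\qquad\tfrac12\nu|s-r|\leq|X_s-X_r|\leq2\nu|s-r|.
\end{equation}

\medskip\noindent\emph{$\triangleright$ Step 1: Slow trajectories.} Assume that $\nu t\leq1/\delta$. Choose $s\leq t$ such that $\beta(X_s)\leq1/t$. By \eqref{eq:taylor} and \eqref{eq:rX}, the function $u=\phi_{X_s}$ is suitable.

\medskip\noindent\emph{$\triangleright$ Step 2: Fast trajectories, upper bounds.} Assume now that $\nu t>1/\delta$. With $\chi$ as above, set
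$$v=\int\chi(s/t)e^{i\lambda s}e^{-sP}\phi_X\dd s,\qquad\text{so that}\qquad(P-i\lambda)v=\frac1t\int\chi'(s/t)e^{i\lambda s}e^{-sP}\phi_X\dd s.$$
By \eqref{eq:up} and \eqref{eq:straight}, $|\la e^{-sP}\phi_X,e^{-rP}\phi_X\ra|\leq C\la\nu(s-r)\ra^{-2}$. Hence
\begin{equation}\label{eq:quasiup}
\|(P-i\lambda)v\|^2\leq\frac C{t^2}\cdot\frac t\nu.
\end{equation}
Moreover, let $X_{s_*}$ be a point of the trajectory closest to $Y$. Then $\nu|s-s_*|\leq4|Y-X_s|$, and so
\begin{equation}\label{eq:quasiloc}
|Tv(Y)|\leq C\int_0^t\la Y-X_s\ra^{-3}\dd s\leq\frac C\nu\la Y-X_{s_*}\ra^{-1}.
\end{equation}

\medskip\noindent\emph{$\triangleright$ Step 3: Fast trajectories, lower bound.} Let $3t/8\leq r\leq5t/8$. By \eqref{eq:approx} and \eqref{eq:straight},
$$e^{-i\lambda r}\la v,\psi_r^X\ra=\int\chi(s/t)e^{i\lambda(s-r)}\la\psi_s^X,\psi_r^X\ra\dd s+O(\delta/\nu).$$
We have $\sigma(X_s,X_r)=-\int_r^s\sigma(X_r,\dot X_l)\dd l$. By definition of $\omega$, it follows that
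$$e^{i\lambda(s-r)}\la\psi_s^X,\psi_r^X\ra=e^{i\vartheta(s)}e^{-\frac14|X_s-X_r|^2},\qquad\vartheta(s)=(\lambda-a(X))(s-r)+\frac12\int_r^s\sigma(X_l-X_r,\dot X_l)\dd l.$$
Recall that $|\lambda-a(X)|\leq1/t\leq\delta\nu$. Since $\sigma(\dot X_0,\dot X_0)=0$, the estimates \eqref{eq:straight} give
$$|\vartheta(s)|\leq\delta\nu|s-r|+C\delta\nu^2(s-r)^2.$$
Furthermore, $\cos\vartheta\geq1-|\vartheta|$, and $\chi(s/t)=1$ when $|s-r|\leq1/\nu$. Using \eqref{eq:straight} once more, we obtain
$$|Tv(X_r)|\geq\Reelle\big(e^{-i\lambda r}\la v,\psi_r^X\ra\big)\geq\frac{2e^{-1}-C\delta}\nu\geq\frac1{2\nu},$$
provided that $\delta$ is small. This fixes $\delta$.

We can choose at least $\nu t/8$ such times $r$, spaced by $2/\nu$. The corresponding points $X_r$ are $1$-separated, so (b) gives $\|v\|^2\geq ct/\nu\geq c/\nu^2$. By \eqref{eq:quasiup} and \eqref{eq:quasiloc}, the function $u=v/\|v\|$ is suitable.
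\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:res}]
For $t=1/(2d(\lambda))$, the set $\mathcal Z_{t,\lambda}$ is not empty. Proposition \ref{prop:quasi} provides a unit vector $u$ with $\|(P+\mu-i\lambda)u\|\leq\mu+Cd(\lambda)$. This is the second inequality in \eqref{eq:res}.

If $\Lambda+|a|$ does not tend to infinity, some set $\mathcal Z_{t,0}$ contains a sequence $X^k\to\infty$. The associated quasimodes $u_k$ are unit vectors, bounded in $D(P)$, and $Tu_k\to0$ pointwise. They tend weakly to $0$, so the resolvent is not compact.

If $\Lambda$ does not tend to infinity, (a) provides $t>0$ and $X^k\to\infty$ such that the pairs $(X^k,t)$ are $c_0$-transparent. Then $\phi_{X^k}\rightharpoonup0$, whereas $\|e^{-tP}\phi_{X^k}\|\geq1/2$ by \eqref{eq:close}. So $e^{-tP}$ is not compact.
\end{proof}

\section{Applications}

It remains to prove the corollaries. The constants may now depend on the symbol. We will use the following fact: if $f:[0,1]\to\R^d$ is smooth, then
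\begin{equation}\label{eq:type}
\max_{i\leq j}|f^{(i)}(0)|\geq c\quad\text{and}\quad\|f^{(j+1)}\|_{L^\infty}\leq C\quad\Longrightarrow\quad\int_0^t|f|\geq c't^{j+1},\quad0\leq t\leq1,
\end{equation}
where $c'>0$ depends only on $c,C,j,d$. For small $t$, this follows from Taylor's formula and the equivalence of norms on polynomials of degree at most $j$. The other values of $t$ follow by monotonicity.

\subsection{Quadratic symbols}

\begin{proof}[Proof of Corollary \ref{cor:quad}]
We apply Theorem \ref{thm:kato} with $m=\la\xi\ra^\fs\la x\ra^{-K}$, and write $x(s)=\Pi X_s$.

Assume that $k=k_1$ is finite and that $\fs\leq1/k$. By subdividing the trajectories, it is enough to prove that
\begin{equation}\label{eq:goal}
\int_0^t\la x(s)\ra^{-2}\dd s\leq C\rho^{-2/k}\qquad\text{when}\qquad\rho=|X|\geq1,\quad A_t(X)\leq1,\quad t\leq\delta,
\end{equation}
where $\delta>0$ is a small constant. Since $S^{(k)}=\{0\}$, one of two cases occurs.

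In the first case, $|(\Reelle Q)^{1/2}(\Imag F)^jX|\geq c\rho$ for some $j$ with $2j+1\leq k$. We apply \eqref{eq:type} to $\rho^{-1}(\Reelle Q)^{1/2}X_s$. The Cauchy--Schwarz inequality then gives $1\geq A_t(X)\geq c\rho^2t^k$, and \eqref{eq:goal} follows.

In the second case, a coordinate of $x$ satisfies $|x_i^{(j)}(0)|\geq c\rho$ for some $j$ with $2j\leq k$. If $\delta$ is small, then $|x_i^{(j)}|\geq c\rho/2$ on $[0,t]$. When $j=0$, \eqref{eq:goal} is immediate. When $j\geq1$, van der Corput's sublevel set estimate \cite{CCW99} gives
$$|\{s\leq t:|x_i(s)|\leq R\}|\leq C(R/\rho)^{1/j}.$$
Summing over dyadic $R\geq1$, the integral in \eqref{eq:goal} is at most $C\rho^{-1/j}\leq C\rho^{-2/k}$.

Conversely, let $0\leq k<k_1$, let $Z$ be a unit vector of $S^{(k)}$ and take $X=\rho Z$. For $s\leq t\leq1$, we have $|x(s)|\leq C\rho\,t^{(k+1)/2}$ and $A_t(X)\leq C\rho^2t^{k+1}$. Both are bounded if $t=\rho^{-2/(k+1)}$. Then $m(X_s)\geq c\rho^\fs$ for $\rho$ large, and Theorem \ref{thm:kato} forces $t\rho^{2\fs}\leq C$. Hence $\fs\leq1/(k+1)$ for every $k<k_1$.
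\end{proof}

\subsection{Small dampings and homogeneous symbols}

\begin{proof}[Proof of Corollary \ref{cor:visc}]
Since $\varepsilon\beta^\theta\leq(1+\varepsilon b)^\theta$, the symbols $\varepsilon b+ia$ satisfy \eqref{H1} and \eqref{H2} uniformly in $\varepsilon$. Their accumulated damping is $\varepsilon A_t$, and their volumes are $\Omega_t^\pm(R/\varepsilon)$. The geometric conditions are sufficient by the upper bounds of Theorem \ref{thm:fixed} with $N=\gamma$. They are necessary by the lower bounds, applied with $\varepsilon=c_0/\la A_t(X)\ra$ or $\varepsilon=c_0/R$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:hom}]
For $|Y|$ large and $|s|\leq1$, the flow $\Phi_sY$ coincides with that of $a_2$, which commutes with dilations.

Assume that $S_t\cap(\{0\}\times\R^n)=\emptyset$ for some $t\leq1$. By compactness and homogeneity,
$$A_t(\Phi_{-t}Y)\geq c|Y|^2\qquad\text{for large }Y=(y,\eta)\text{ with }|y|\leq c|\eta|.$$
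So the weight $m=\la\xi\ra^k\la x\ra^{-k}$ satisfies $m(X_t)\leq C\la A_t(X)\ra^{k/2}$. By \eqref{eq:fixedm}, $e^{-tP}$ maps $L^2$ into $H^k_{\mathrm{loc}}$ for all $k$. The larger times follow from the semigroup property.

Conversely, assume that $(0,\xi_0)\in S_t$. This remains true when $t$ decreases. Lemma \ref{lem:stab}, applied to the reversed flow, shows that $A_t(\Phi_{-t}Y)\leq Ct$ whenever $|Y-(0,k\xi_0)|\leq1$ and $k$ is large. So for $t$ small and $y=0$, the set $E$ in \eqref{eq:lowinfty} has infinite measure. Thus $u\mapsto e^{-tP}u(0)$ is unbounded on $L^2$. By the closed graph theorem, $e^{-tP}$ does not even map $L^2$ into $C^0$.
\end{proof}

\subsection{Semiclassical operators}

\begin{proof}[Proof of Corollary \ref{cor:semi}]
The operator $h^{-1}P_h$ is unitarily equivalent to $p_h^w$, where $p_h(X)=h^{-1}p(\sqrt hX)$. These symbols satisfy \eqref{H1} and \eqref{H2} uniformly in $h$, and their absorption time is $\tau_h(\sqrt hX)$. Since $d_h\geq h$, Theorem \ref{thm:res} shows that $\|(P_h+\kappa h-i\lambda)^{-1}\|$ is comparable to $1/d_h(\lambda)$. When $d_h(\lambda)/h$ is large, a Neumann series removes the shift $\kappa h$. This proves \eqref{eq:semi}.

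To get \eqref{eq:double}, it now suffices to show that for $h\leq|\lambda|\ll1$ and all $X$,
\begin{equation}\label{eq:dh}
\frac ht+|a(X)-\lambda|\geq c\,h\Big(\frac{|\lambda|}h\Big)^{\frac1{2k_0+1}},\qquad t=\tau_h(X).
\end{equation}
We may assume that the left-hand side is at most $|\lambda|/2$. Then $|\lambda|/2\leq|a(X)|\leq3|\lambda|/2$, and $b(X_s)\leq h/t\leq|\lambda|/2$ for some $s\leq t$. Hence $|p(X_s)|\leq2|\lambda|$. It follows that $X_s$, and therefore $X$, is as close to $0$ as we wish when $|\lambda|$ is small. Moreover, $|X|^2\geq c|a(X)|\geq c|\lambda|/2$.

The function $(s,X)\mapsto b(X_s)$ is smooth and vanishes to second order at $X=0$. Its quadratic part in $X$ is $\Reelle q(e^{2s\Imag F}X)$. Consequently, with $Z=X/|X|$,
$$f(s):=\frac{b(X_s)}{|X|^2}=\big|(\Reelle Q)^{1/2}e^{2s\Imag F}Z\big|^2+O(|X|)\quad\text{in }C^{2k_0+1}([0,1]).$$
Since $S=\{0\}$, the first term vanishes at $s=0$ to order at most $2k_0$, for every unit vector $Z$. By compactness, $\max_{i\leq2k_0}|f^{(i)}(0)|\geq c$ when $X$ is small. As $f\geq0$, \eqref{eq:type} gives
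$$h\geq A_t(X)\geq c|X|^2t^{2k_0+1}\geq c'|\lambda|\,t^{2k_0+1},$$
which implies \eqref{eq:dh}.
\end{proof}

\end{document}
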